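\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\fop}{\mathcal{F}}
\newcommand{\pop}{\mathcal{P}}
\newcommand{\bry}{\mathfrak{B}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Rm}{\mathrm{Rm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Ricci Flow from Degenerate Neckpinches\\ with One Pair of Barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{C14}, Carson constructed Ricci flows that start from the singular metrics left by rotationally symmetric degenerate neckpinches, and found their asymptotics in three regions. We give a short proof of his theorem by taking the local scale of the Bryant soliton as the unknown. One elementary pair of barriers then works in all three regions, and no matching or gluing is needed.
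\end{abstract}

\tableofcontents

\section{Introduction}

Rotationally symmetric neckpinches are among the few singularities of Ricci flow that can be described precisely on both sides of the singular time. Angenent and Knopf \cite{AK} constructed nondegenerate neckpinches on $S^{n+1}$. Angenent, Caputo, and Knopf \cite{ACK} continued the flow past them, and showed that the singular point is replaced by a small Bryant soliton.

In \cite{AIK}, Angenent, Isenberg, and Knopf constructed degenerate neckpinches, whose curvature grows like $(T-t)^{-(2-2/k)}$ for an integer $k\geq3$. When $k$ is odd, what remains at time $T$ is a sphere with a cusp. Carson \cite{C14} proved that a smooth flow comes out of the cusp, with curvature of order $(t-T)^{-(2-2/k)}$. His proof follows \cite{ACK}. It builds barriers in an outer, a parabolic, and an inner region, and then glues them. The inner barriers need a correction term, found by solving the linearized equation on the Bryant soliton. Carson later treated doubly warped products \cite{C17} and a much larger class of singular metrics \cite{C18}. The latter paper merges two of the regions, but keeps the correction term and one gluing.

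This paper proves the theorem of \cite{C14} with neither gluing nor the linearized equation. Table \ref{tab:compare} compares the constructions.

\begin{table}[h]
\centering
\begin{tabular}{l c c c}
\toprule
 & Barrier regions & Gluings & Linearized equation solved\\
\midrule
\cite{C14} & 3 & 2 & yes\\
\cite{C18} & 2 & 1 & yes\\
This paper & 1 & 0 & no\\
\bottomrule
\end{tabular}
\caption{Barrier constructions for the flow out of a degenerate neckpinch.}
\label{tab:compare}
\end{table}

\subsection{Main Theorem}

Throughout, $n\geq2$ and $a=2(n-1)$. The Bryant soliton on $\real^{n+1}$ is $dr^2/\bry(r)+r^2g_{S^n}$, scaled so that $r^2\bry(r)\to1$ as $r\to\infty$.

\begin{theorem}[{\cite[Theorem 1.1]{C14}}]\label{main}
Let $g_\init$ be a metric on $S^{n+1}\setminus\{\NP\}$ as in Section \ref{sec:data}, with exponent $b\in(0,1)$.
\begin{enumerate}
\item[(a)] There is a rotationally symmetric Ricci flow $g(t)$ on $S^{n+1}\times[0,t_*]$, smooth except at $(\NP,0)$, with $g(0)=g_\init$. Away from $(\NP,0)$ it is a locally smooth limit of smooth Ricci flows on $S^{n+1}$, whose initial metrics equal $g_\init$ outside neighborhoods shrinking to $\NP$. Near $\NP$,
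\begin{equation}\label{form}
g(t)=\frac{dr^2}{v(r,t)}+r^2g_{S^n},
\end{equation}
and $0<v\leq1$.

\item[(b)] Any flow emerging from $g_\init$ is compact. Precisely, suppose a smooth Ricci flow on $S^{n+1}\setminus\{\NP\}$ starts from $g_\init$ and has the form \eqref{form}, $0<r\leq r_0$, near the puncture. No condition is imposed as $r\to0$. Then for small $t$ its metric completion is $S^{n+1}$.

\item[(c)] The flow in (a) satisfies $C^{-1}t^{-(1+b)}\leq\max|\Rm|\leq Ct^{-(1+b)}$ for small $t>0$.

\item[(d)] The flow in (a) satisfies
\begin{equation}\label{profile}
v(r,t)=[1+o(1)]\,\bry\left(\frac{r}{(r^2+at)^{(1+b)/2}}\right)\qquad\text{as }(r,t)\to(0,0).
\end{equation}
In particular:
\begin{itemize}
\item \textbf{Outer Region.} If $\rho_*\sqrt t<r<r_*$, then
$$v=[1+o(1)]\left(1+a(1+b)\frac t{r^2}\right)r^{2b}.$$
\item \textbf{Parabolic Region.} If $\sigma_*t^{(1+b)/2}<r<\rho_*\sqrt t$, then
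$$v=[1+o(1)]\left(1+\frac{at}{r^2}\right)^{1+b}r^{2b}.$$
\item \textbf{Inner Region.} If $r<\sigma_*t^{(1+b)/2}$, then
$$v=[1+o(1)]\,\bry\left((at)^{-(1+b)/2}\,r\right).$$
\end{itemize}
\end{enumerate}
\end{theorem}

The last three formulas are meant in the sense in which the barriers of \cite{C14} give them. For any $\epsilon>0$, if $\rho_*,\sigma_*$ are large enough and $r_*$ is small enough, then for all small $t$ each $o(1)$ is at most $\epsilon$ in absolute value throughout its region. The class of flows in (b) is the one for which compactness is proved in \cite[Lemma 5.3]{C14} and \cite[Theorem 2]{ACK}. Since $g_\init$ does not determine a smooth chart at $\NP$, choosing one is part of (a).

\subsection{Outline of Techniques}

Put $u=r^2$. The graphs of the rescaled Bryant profiles fill the strip $0<v<1$, so we may define $\lambda(u,t)$ by
$$v=\bry\big(re^{-\lambda/2}\big).$$
Rescaled solitons are stationary, so constants solve the equation for $\lambda$. Where $v$ is small, that equation is close to $\lambda_t=a\lambda_u$. This suggests $\lambda\approx(1+b)\log(u+at)$. The three regions of the theorem are three ways of simplifying this one expression.

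Section \ref{sec:coords} fixes notation and lists the standard estimates we use. Section \ref{sec:formal} derives the equation for $\lambda$, and Section \ref{sec:barriers} gives the barriers. Section \ref{sec:conv} traps regularized solutions between the barriers and passes to the limit.

\subsection{Credits}

The function $v$, the scheme of trapping regularized flows with time-shifted barriers, and the argument for part (b) come from \cite{ACK} and \cite{C14}. The coordinate $u$ and transport along the lines $u+at=\text{const}$ are used in \cite{C18}. Controlling the outer edge of the barriers by regularity estimates is an idea from \cite{C17}. The exponential term in our barriers is modeled on the auxiliary function in Hopf's boundary point lemma. Lemma \ref{curvature} is a quantitative form of the blow-up argument that $L\equiv0$ forces $K\equiv0$, which appears for example in \cite{ADS}.

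Letting the scale of a stationary solution vary is a familiar device in blow-up problems. The contribution here is to use that scale as an exact, pointwise change of unknown, together with the barriers this makes possible. No result of \cite{C14,C17,C18} is used. From \cite{ACK} we quote only the equation for $v$ and the basic description of the Bryant soliton.

\section{Coordinates, Initial Data, and Standard Estimates}\label{sec:coords}

\subsection{Basic Coordinates}

Away from the poles $\NP=\{x=0\}$ and $\SP=\{x=1\}$, a rotationally symmetric metric on $S^{n+1}$ is
$$g=ds^2+\psi(x)^2g_{S^n},\qquad ds=\varphi(x)\,dx,\qquad (x,\theta)\in(0,1)\times S^n.$$
We call a set $\{x\leq x_0\}$, including $\NP$, a \emph{cap}. The radial and spherical sectional curvatures, and the scalar curvature, are
$$K=-\frac{\psi_{ss}}\psi,\qquad L=\frac{1-\psi_s^2}{\psi^2},\qquad R=2nK+n(n-1)L.$$
The norm $|\Rm|$ is comparable to $\max(|K|,|L|)$. Under Ricci flow, at fixed $x$,
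\begin{equation}\label{psit}
(\psi^2)_t=-2\psi^2\big(K+(n-1)L\big).
\end{equation}

Where $\psi_s>0$ we can use $r=\psi$ as a coordinate. The metric then has the form \eqref{form} with $v=\psi_s^2$, and Ricci flow becomes \cite[Section 2.2]{ACK}
$$v_t=vv_{rr}-\tfrac12v_r^2+\frac{n-1-v}{r}v_r+\frac a{r^2}v(1-v).$$
We usually regard $v$ as a function of $u=r^2$. Then $K=-v_u$, $L=(1-v)/u$, and
\begin{equation}\label{veq}
v_t=\fop[v]:=4uvv_{uu}-2uv_u^2+av_u+\frac au\,v(1-v).
\end{equation}
Time derivatives of functions of $(u,t)$ are taken at fixed $u$. If the flow is smooth at $\NP$, then $v$ is smooth and even in $r$, and hence smooth in $(u,t)$ up to $u=0$.

\subsection{Initial Data}\label{sec:data}

Our hypotheses are those of \cite[Section 2.2]{C14}. As explained there, they cover the final metrics of \cite{AIK} for odd $k$, with $b=1-2/k$.
\begin{enumerate}
\item $g_\init$ is smooth and rotationally symmetric on $S^{n+1}\setminus\{\NP\}$, and its completion is $S^{n+1}$.
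\item Near $\NP$ the radius $\psi$ is increasing, and $v_\init=(1+o(1))r^{2b}$ as $r\to0$, where $0<b<1$.
\item $|\psi_s|<1$ away from the poles.
\item $\psi^2|K-L|$ is bounded.
\end{enumerate}
We choose the coordinate $x$ so that $\psi_\init(x)=x$ on some interval $(0,x_\#]$, with $x_\#<1$. Until Section \ref{sec:limit}, our chart at $\NP$ is $x\theta\in\real^{n+1}$.

\subsection{Standard Estimates}

Call a family of metrics, or of flows, \emph{$C^\infty$-bounded} on a set if its members are uniformly equivalent there to a fixed metric and each of their derivatives is uniformly bounded. For flows this includes time derivatives. All time intervals below lie in $[0,1]$.
\begin{enumerate}
\item[(S1)] A smooth rotationally symmetric Ricci flow on $S^{n+1}$ preserves the bound $|\psi_s|\leq1$, and any bound $\psi^2|K-L|\leq A$. Both follow from the maximum principle \cite[Proposition 5.1, Lemma 3.1]{AK}.

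\item[(S2)] A Ricci flow on a closed manifold continues as long as its curvature stays bounded \cite{H82}. If $|\Rm|\leq M$ during $[t-M^{-1},t]$, then $|\nabla^p\Rm|\leq C(n,p)M^{1+p/2}$ at time $t$ \cite{Shi}.

\item[(S3)] Suppose a family of Ricci flows has uniformly bounded curvature on an open set $U$, and the flows agree on $U$ at $t=0$. Then the family is $C^\infty$-bounded on compact subsets of $U$, down to $t=0$. This is Shi's local estimate with initial derivative bounds \cite[Section 14.4.1]{CCG2}, combined with \cite[Section 2]{H95}.

\item[(S4)] Suppose each $|\nabla^p\Rm|$, $p\geq0$, is uniformly bounded for a family of Ricci flows on closed manifolds, for $t\in[t_1,t_2]$. Write each flow in normal coordinates for its metric at time $t_2$. Then the family is $C^\infty$-bounded on a fixed ball about the origin, for $t\in[t_1,t_2]$ \cite[Sections 2 and 4]{H95}.
\end{enumerate}

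\section{The Formal Solution}\label{sec:formal}

\subsection{The Bryant Soliton}

Let $B(\xi)=\bry(\sqrt\xi)$. The Bryant soliton is a smooth steady soliton with positive sectional curvature; see \cite[Chapter 1]{CCG1} and \cite[Appendix C]{ACK}. Thus $B$ is smooth on $[0,\infty)$, and
$$\fop[B]=0,\qquad B(0)=1,\qquad B'<0,\qquad \lim_{\xi\to\infty}\xi B(\xi)=1.$$
We need nothing else about it. Note that $B$ is a diffeomorphism from $[0,\infty)$ onto $(0,1]$. Define
\begin{equation}\label{Qdef}
Q=4B+\frac{\xi\,(4BB''-2B'^2)}{B'}=4B-a-\frac{aB(1-B)}{\xi B'},
\end{equation}
where the second equality is the equation $\fop[B]=0$.

\begin{lemma}\label{bryant}
$Q$ is smooth on $[0,\infty)$, with $Q(0)=4$ and $Q(\xi)\to0$ as $\xi\to\infty$. The functions $B'$ and $\xi B'/B$ are bounded.
\end{lemma}

\begin{proof}
The first expression in \eqref{Qdef} gives smoothness and $Q(0)=4$. The other claims follow once we show that $\xi^2B'\to-1$. In terms of $q=\xi^{3/2}(\sqrt B)'$, the equation $\fop[B]=0$ reads
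$$4\xi B\,q'+(a-6B)\,q=-\tfrac a2\sqrt{\xi B}\,(1-B).$$
As $\xi\to\infty$, this is the linear equation $q'+(\frac a4+o(1))q=-\frac a8+o(1)$. Hence $q\to-\frac12$, and $\xi^2B'=2\sqrt{\xi B}\,q\to-1$.
\end{proof}

\subsection{The Equation for the Scale}

Where $\psi_s>0$ and $L>0$, define $\lambda(u,t)$ by
$$v=B(\xi),\qquad \xi=ue^{-\lambda}.$$
If a smooth flow satisfies these two inequalities on a cap, then $e^{-\lambda}=B^{-1}(v)/u$ is smooth and positive up to $u=0$. So $\lambda$ is smooth up to $u=0$.

\begin{lemma}\label{scale}
Under Ricci flow, $\pop[\lambda]=0$, where
$$\pop[\lambda]:=\lambda_t-4uB\,\lambda_{uu}-D\lambda_u,\qquad D:=a+(2-u\lambda_u)\,Q,$$
and $B$ and $Q$ are evaluated at $\xi=ue^{-\lambda}$. At $u=0$ the operator reduces to $\lambda_t-(a+8)\lambda_u$.
\end{lemma}

\begin{proof}
Put $\mu=u\lambda_u$. Then
$$\xi_t=-\xi\lambda_t,\qquad u\xi_u=\xi(1-\mu),\qquad u^2\xi_{uu}=-\xi\big(u^2\lambda_{uu}+\mu(2-\mu)\big).$$
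Substituting $v=B(\xi)$ in \eqref{veq} gives
\begin{align*}
u\fop[v]={}&\xi^2(4BB''-2B'^2)(1-\mu)^2+a\xi B'(1-\mu)+aB(1-B)\\
&-4\xi BB'\big(u^2\lambda_{uu}+\mu(2-\mu)\big).
\end{align*}
The first line vanishes when $\mu=0$, because $\fop[B]=0$. Since $(1-\mu)^2=1-\mu(2-\mu)$, what remains is
$$u\fop[v]=-\xi B'\big(4Bu^2\lambda_{uu}+a\mu+Q\mu(2-\mu)\big).$$
Comparing with $v_t=-\xi B'\lambda_t$ gives the equation for $u>0$. It holds at $u=0$ by continuity.
\end{proof}

For the initial metric $v\to0$ as $u\to0$, so $\xi\to\infty$ and $e^\lambda=u/\xi=(1+o(1))uv$. Therefore
\begin{equation}\label{laminit}
\lambda_\init(u)=(1+b)\log u+o(1)\qquad\text{as }u\to0.
\end{equation}
For large $\xi$ both $B$ and $Q$ are small, and $\pop$ is close to $\partial_t-a\partial_u$. Our formal solution is therefore $(1+b)\log(u+at)$.

\section{Barriers}\label{sec:barriers}

Where $\xi$ is large, the error of the formal solution can be absorbed by changing the speed $a$ slightly. Where $\xi$ is bounded, the error is $O(t^{-1})$. There it can be absorbed by a small term that varies on the scale $u\sim t^{1+b}$, because such a term contributes at the larger order $t^{-(1+b)}$.

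For $0<\epsilon<1-b$ and $N>0$, set
$$\eta=\frac u{t^{1+b}},\qquad m=\frac N{1+\eta},\qquad E=e^{-m},$$
and define
\begin{equation}\label{barriers}
\lambda^\pm(u,t)=(1+b)\log\big(u+(a\pm\epsilon)t\big)\pm\epsilon\,(2-E).
\end{equation}

\begin{theorem}\label{barrierthm}
For each $\epsilon\in(0,1-b)$ there are $N,\delta>0$ such that
$$\pop[\lambda^-]<0<\pop[\lambda^+]\qquad\text{for }0\leq u\leq\delta,\quad0<t\leq\delta.$$
\end{theorem}

\begin{proof}
Fix a sign and let $H=u+(a\pm\epsilon)t$. In this proof $\xi$, $B$, $Q$, and $D$ are computed from $\lambda^\pm$. We have
$$E_t\leq0,\qquad E_u=\frac{me^{-m}}{(1+\eta)\,t^{1+b}}>0,\qquad uE_{uu}=\frac\eta{1+\eta}(m-2)E_u.$$
In particular $0\leq uE_u\leq1$. Hence $u\lambda^\pm_u=(1+b)u/H\mp\epsilon uE_u$ lies in $[-1,2]$, and $D$ lies between $a$ and $a+3Q$. Direct substitution gives
$$\pm\pop[\lambda^\pm]=\frac{1+b}H\left(\epsilon\pm\Big(a-D+\frac{4Bu}H\Big)\right)+\epsilon\big(-E_t+4uBE_{uu}+DE_u\big).$$
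Therefore
\begin{equation}\label{key}
\pm\pop[\lambda^\pm]\geq\frac{1+b}H\big(\epsilon-3|Q|-4B\big)+\epsilon E_uG,
\qquad G:=D+\frac{4B\eta}{1+\eta}(m-2).
\end{equation}
By Lemma \ref{bryant}, we can choose $\xi_0$ so that $3|Q|+8B<\epsilon$ on $[\xi_0,\infty)$.

\textbf{Points where $\xi\geq\xi_0$.} The first term in \eqref{key} is positive. So is the second, for any $N$, because $G\geq a-3|Q|-8B>0$.

\textbf{Points where $\xi\leq\xi_0$.} Here $c$ and $C$ denote positive constants independent of $N$. By \eqref{barriers}, $e^{-2}\leq e^{\lambda^\pm}/H^{1+b}\leq e^2$. So if $\delta$ is small,
$$u=\xi e^{\lambda^\pm}\leq e^2\xi_0H^{1+b}\leq H/2.$$
It follows that $t\leq H\leq2(a+1)t$, and hence that $c\xi\leq\eta\leq C$. We have $B\geq B(\xi_0)>0$. Since $Q$ is smooth and $Q(0)>0$, we also have $Q\geq-C\xi$. Together these give
$$G\geq a+(cN-C)\eta.$$
Fix $N$ so large that $G\geq a$, for both signs. As $\eta\leq C$, we have $E_u\geq c't^{-(1+b)}$ for some $c'=c'(N)>0$. Now \eqref{key} gives
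$$\pm\pop[\lambda^\pm]\geq-Ct^{-1}+\epsilon ac'\,t^{-(1+b)}.$$
This is positive after decreasing $\delta$.
\end{proof}

\section{Regularized Solutions and Their Limit}\label{sec:conv}

We now prove Theorem \ref{main}. Part (b) is independent of the rest, so we begin with it.

\subsection{Compactness}

\begin{lemma}\label{compact}
Let $v\geq0$ be a smooth solution of \eqref{veq} on $(0,u_0]\times[0,t_0]$ with $v(\cdot,0)=v_\init$. Then $v\geq\frac12u^b$ on $(0,u_1]\times[0,t_1]$, for some $u_1,t_1>0$.
\end{lemma}

\begin{proof}
Choose $u_1<1$ so that $v_\init>\frac12u^b$ on $(0,u_1]$. Choose $t_1$ so that $v(u_1,t)>\frac12u_1^b$ for $t\leq t_1$. For $\gamma>0$, the function $w=\frac12u^b-\gamma$ is negative near $u=0$. So if $v>w$ fails, it first fails at a point with $0<u<u_1$ and $t>0$. At that point $0\leq v=w\leq\frac12u^b$, and
$$0\geq v_t=\fop[v]\geq\fop[w]\geq w_u\big(a-4(1-b)w-bu^b\big)\geq w_u(a-2u^b)>0.$$
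This is a contradiction. Now let $\gamma\to0$.
\end{proof}

For a flow as in (b) and $t\leq t_1$, the radial length of the end is
$$\int_0^{\sqrt{u_1}}v^{-1/2}\,dr\leq\sqrt2\int_0^{\sqrt{u_1}}r^{-b}\,dr<\infty,$$
and its cross sections shrink to a point. Completion therefore adds exactly one point. This proves (b).

\subsection{Regularizations}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For $0<\omega<x_\#^2$, define a smooth metric $g_\omega(0)$ on $S^{n+1}$ by replacing $v_\init$, near $\NP$, with
$$v_\omega(u,0)=\chi(u/\omega)\,B\big(u/\omega^{1+b}\big)+\big(1-\chi(u/\omega)\big)\,v_\init(u).$$
It equals $g_\init$ for $x\geq\sqrt\omega$. Let $g_\omega(t)$, $0\leq t<T_\omega$, be its maximal Ricci flow, which is rotationally symmetric by uniqueness. Statements about $g_\omega$ refer to times $t<T_\omega$. From now on, constants do not depend on $\omega$.

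Near $\NP$ we have $\psi^2(L-K)=1-v+uv_u$. At $t=0$ this is bounded independently of $\omega$, by hypothesis 4 and the boundedness of $\xi B'$. So (S1) and \eqref{psit} give
\begin{equation}\label{basic}
|\psi_s|\leq1,\qquad\psi^2|\Rm|\leq C,\qquad|(\psi^2)_t|\leq C.
\end{equation}

\begin{lemma}[Bounds away from the pole]\label{away}
For each $x_0\in(0,x_\#]$ there is $t_0>0$ such that the flows $g_\omega$ with $\omega<x_0^2/4$ are $C^\infty$-bounded on $\{x\geq x_0\}$ for $t\leq t_0$.
\end{lemma}

\begin{proof}
By \eqref{basic}, on the sphere $x=x_0/2$ we have $\psi^2\geq x_0^2/8$ for $t\leq cx_0^2$, and hence $|\Rm|\leq C/x_0^2$. On $\{x\geq x_0/2\}$ the initial metric is $g_\init$. Apply the maximum principle on this set to
$$\partial_t|\Rm|^2\leq\Delta|\Rm|^2+C(n)|\Rm|^3.$$
It bounds $|\Rm|$ uniformly up to a time $t_0$ independent of $\omega$. Now use (S3).
\end{proof}

Write $\lambda_\omega$ for the function $\lambda$ of the flow $g_\omega$. We extend $\lambda^-$ to $t=0$ by continuity, with the value $-\infty$ at $(0,0)$.

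\begin{lemma}[Barrier trapping]\label{trap}
For each $\epsilon\in(0,1-b)$ there are $x_\epsilon,t_\epsilon>0$ such that the following holds for all small $\omega$ and all $t\leq t_\epsilon$. We have $x_\epsilon/2\leq\psi(x_\epsilon,t)\leq2x_\epsilon$. On the cap $\{x\leq x_\epsilon\}$ we have $\psi_s>0$, $L>0$, and
\begin{equation}\label{trapped}
\lambda^-(u,t)<\lambda_\omega(u,t)<\lambda^+(u,t+\omega).
\end{equation}
\end{lemma}

\begin{proof}
Take $N$ and $\delta$ from Theorem \ref{barrierthm}. From \eqref{barriers},
\begin{equation}\label{room}
\begin{aligned}
\lambda^-(u,t)&\leq(1+b)\log(u+at)-\epsilon,\\
\lambda^+(u,t+\omega)&\geq(1+b)\log(u+\omega)+\epsilon.
\end{aligned}
\end{equation}
By \eqref{laminit}, choose $x_\epsilon\leq\min(x_\#,\sqrt\delta/2)$ so that $|\lambda_\init-(1+b)\log u|<\epsilon$ for $0<u\leq x_\epsilon^2$. Let $\omega<x_\epsilon^2/4$.

\textbf{The initial time.} For $u\geq\omega$ we have $\lambda_\omega(u,0)=\lambda_\init(u)$. For $u\leq\omega$, the value $\lambda_\omega(u,0)$ lies between $\lambda_\init(u)$ and $(1+b)\log\omega$, because $B$ is monotone. In both cases \eqref{room} gives \eqref{trapped} at $t=0$.

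\textbf{The edge of the cap.} At $x=x_\epsilon$, the initial values of $\psi$ and $\psi_s$ do not depend on $\omega$. Their time derivatives are uniformly bounded, by Lemma \ref{away}. So by \eqref{room} there is $t_\epsilon\in(0,\delta/2]$, independent of $\omega$, such that all the claims hold at $x=x_\epsilon$ for $t\leq t_\epsilon$.

\textbf{The rest of the cap.} The claims on the cap are open conditions in $t$. Suppose they first fail at $\bar t\in(0,t_\epsilon]$. By \eqref{trapped}, $\lambda_\omega$ stays bounded as $t\nearrow\bar t$, so $\psi_s$ and $L$ are still positive at time $\bar t$. Hence $\lambda_\omega$ is smooth up to time $\bar t$, and it touches a barrier at a point with $x<x_\epsilon$. At that point $u\leq\delta$ and $\bar t+\omega\leq\delta$.

Suppose it touches the upper barrier. Then $(\lambda_\omega)_t\geq\lambda^+_t$ at the contact point. If $u>0$, we also have $(\lambda_\omega)_u=\lambda^+_u$ and $(\lambda_\omega)_{uu}\leq\lambda^+_{uu}$. If $u=0$, we have $(\lambda_\omega)_u\leq\lambda^+_u$, and $\pop$ reduces to $\partial_t-(a+8)\partial_u$. In both cases
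$$0=\pop[\lambda_\omega]\geq\pop[\lambda^+]>0,$$
a contradiction. For the lower barrier, reverse the inequalities.
\end{proof}

Let $x_*$ and $t_*$ be the values of $x_\epsilon$ and $t_\epsilon$ for $\epsilon=(1-b)/2$. Decrease $t_*$ so that $t_*\leq1$ and Lemma \ref{away} holds on $\{x\geq x_*\}$ for $t\leq t_*$. Since $e^{\lambda^-}\geq e^{-2}t^{1+b}$ and $B'$ is bounded, on the cap $\{x\leq x_*\}$ we have
\begin{equation}\label{vlower}
1\geq v_\omega\geq B\left(\frac{e^2r^2}{t^{1+b}}\right)\geq1-\frac{Cr^2}{t^{1+b}}\qquad\text{for }0<t\leq t_*.
\end{equation}

\subsection{Curvature and Distance Bounds}

\begin{lemma}[Curvature bound]\label{curvature}
For small $\omega$ we have $T_\omega>t_*$, and $|\Rm|\leq Ct^{-(1+b)}$ on $S^{n+1}\times(0,t_*]$.
\end{lemma}

\begin{proof}
Fix $T>0$ with $T\leq t_*$ and $T<T_\omega$. Let $\Lambda$ be the maximum of $t^{1+b}\max(|K|,|L|)$ on $S^{n+1}\times[0,T]$. By (S2), it suffices to bound $\Lambda$ independently of $T$ and $\omega$. So we may assume that $\Lambda$ is large.

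Let the maximum be attained at time $\bar t$, and put $M=\Lambda\bar t^{\,-(1+b)}\geq\Lambda$. Outside the cap $\{x\leq x_*\}$ the curvature is bounded. Inside it, $0\leq L\leq Ct^{-(1+b)}$ by \eqref{vlower}. So the maximum is attained in the cap, at a radius $\bar r$ where $|K|=M$. By \eqref{basic}, $\bar r\leq CM^{-1/2}$.

During $[\bar t/2,\bar t]$, an interval of length at least $1/M$, we have $\max(|K|,|L|)\leq4M$. So (S2) gives $|K_s|\leq C_1M^{3/2}$ at time $\bar t$, with $C_1=C_1(n)$. Put $c_1=1/(4C_1)$, and consider at time $\bar t$ the interval of radii
$$J=[\bar r,\ \bar r+c_1M^{-1/2}].$$
It lies in the cap, since $M$ is large. On $J$ we have $r^2\leq C/M$, so \eqref{vlower} gives
$$0\leq1-v_\omega\leq C/\Lambda.$$
In particular $\psi_s\geq\frac12$ on $J$. Thus $|K_r|\leq2C_1M^{3/2}$, and so $|K|\geq M/2$ on $J$. Since $v_r=-2rK$, the function $v_\omega$ changes across $J$ by at least $\int_JMr\,dr\geq c_1^2/2$. Therefore $c_1^2/2\leq C/\Lambda$.
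\end{proof}

The next lemma ensures that only one point has to be added at $\NP$ in the limit.

\begin{lemma}[Small caps stay small]\label{caps}
Let $s_\omega(x)$ be the distance from $\NP$ in the metric $g_\omega(t_*)$. Then $s_\omega(x)\leq Cx^{1-b/(n+1)}$ for $x\leq x_*$ and small $\omega$.
\end{lemma}

\begin{proof}
Up to a constant factor, the volume of a cap is $V(x,t)=\int_0^x\psi^n\,ds$. Under Ricci flow $V_t=-\int_0^xR\psi^n\,ds$. The formula for $R$ can be rearranged as
$$R\psi^n=2n\big(\psi^{n-1}(1-\psi_s)\big)_s+n(n-1)\psi^{n-2}(1-\psi_s)^2.$$
Since $\psi_s\leq1$, this shows that $V_t\leq0$. The lower barrier at $t=0$ gives $v_\omega\geq cr^{2b}$. Using $\psi_s\leq1$ again,
$$\frac{\psi(x,t_*)^{n+1}}{n+1}\leq V(x,t_*)\leq V(x,0)\leq C\int_0^xr^{n-b}\,dr\leq Cx^{n+1-b}.$$
At time $t_*$, \eqref{vlower} gives $\psi_s\geq c$ on the cap. Hence $s_\omega(x)\leq C\psi(x,t_*)$.
\end{proof}

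\subsection{Convergence to a Solution}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{main}(a)]
\textbf{Away from the pole.} By Lemmas \ref{away} and \ref{curvature}, on each compact subset of $S^{n+1}\setminus\{\NP\}$ the curvature is uniformly bounded for $0\leq t\leq t_*$ and small $\omega$. By (S3), the Arzel\`a--Ascoli theorem, and a diagonal argument, some sequence $g_j=g_{\omega_j}$ with $\omega_j\to0$ converges locally smoothly on $(S^{n+1}\setminus\{\NP\})\times[0,t_*]$. The limit is a rotationally symmetric Ricci flow $g(t)$ with $g(0)=g_\init$.

\textbf{At the pole.} Let $s_j=s_{\omega_j}$. The derivatives $s_j'$ converge locally smoothly for $x>0$, and Lemma \ref{caps} controls $s_j$ near $x=0$. Hence $s_j$ converges, locally smoothly for $x>0$, to a function $s_\infty$ with $s_\infty'>0$ and $s_\infty(0+)=0$. We take $y=s_\infty(x)\theta$ as our new chart at $\NP$. This only reparametrizes $x$.

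The normal coordinates of $g_j(t_*)$ at $\NP$ are $y=s_j(x)\theta$. Write $g_j(t)$ in these coordinates. By Lemma \ref{curvature}, (S2), and (S4), a subsequence converges locally smoothly on $\{|y|<y_0\}\times(0,t_*]$, where $y_0>0$ is determined by the curvature bound at time $t_*$. Since $s_j\to s_\infty$, for $y\neq0$ the limit is $g(t)$ written in the new chart. So $g(t)$ extends smoothly over $\NP$ for $t>0$.

\textbf{Convergence on one manifold.} Fix a small $x_1>0$, and let $\Phi_j$ be the map
$$(x,\theta)\mapsto\Big(\chi(x/x_1)\,s_j^{-1}(s_\infty(x))+\big(1-\chi(x/x_1)\big)x,\ \theta\Big).$$
Away from $\NP$, it converges locally smoothly to the identity. Near $\NP$, it carries the new chart to the normal coordinates of $g_j(t_*)$. So $\Phi_j$ is a diffeomorphism for large $j$, and $\Phi_j^*g_j\to g$ locally smoothly away from $(\NP,0)$. Moreover $\Phi_j^*g_j(0)=g_\init$ on $\{x\geq x_1\}$ for large $j$. A diagonal sequence with $x_1\to0$ gives the required approximating flows.

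\textbf{The form of the metric.} Rewrite \eqref{trapped} as bounds on $\psi_s^2$ at fixed $(x,t)$, and let $j\to\infty$. For each $\epsilon$, the limit flow has $\psi_s\geq0$ and
\begin{equation}\label{limittrap}
B\big(ue^{-\lambda^-(u,t)}\big)\leq\psi_s^2\leq B\big(ue^{-\lambda^+(u,t)}\big),\qquad u=\psi^2,
\end{equation}
for $x\leq x_\epsilon$ and $0<t\leq\min(t_\epsilon,t_*)$. In particular, on the cap $\{x\leq x_*\}$ the metric has the form \eqref{form} with $0<v\leq1$.
\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem \ref{main}(c) and (d)]
Both barriers \eqref{barriers} lie within $4\epsilon$ of $(1+b)\log(u+at)$, and \eqref{limittrap} covers all $r\leq x_\epsilon/2$. Since $\epsilon$ is arbitrary, the limit flow satisfies
\begin{equation}\label{lamasymp}
\lambda=(1+b)\log(u+at)+o(1)\qquad\text{as }(u,t)\to(0,0).
\end{equation}
The upper bound in (c) passes to the limit from Lemma \ref{curvature}. The lower bound holds at $\NP$, where
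$$K=L=|B'(0)|\,e^{-\lambda(0,t)}=[1+o(1)]\,|B'(0)|\,(at)^{-(1+b)}.$$

For (d), put $\zeta=r^2/(r^2+at)^{1+b}$. Because $\xi B'/B$ is bounded, multiplying the argument of $B$ by $1+o(1)$ multiplies its value by $1+o(1)$, uniformly. So \eqref{lamasymp} gives $v=[1+o(1)]B(\zeta)$, which is \eqref{profile}.

In the inner region $r^2/t\leq\sigma_*^2t^b\to0$. Hence $\zeta=[1+o(1)](at)^{-(1+b)}r^2$, which gives the inner formula.

In the other two regions, for small $t$, we have $\sigma_*t^{(1+b)/2}<r<r_*$. Therefore
$$\frac1\zeta=\left(1+\frac{at}{r^2}\right)^{1+b}r^{2b}\leq2\big(r_*^{2b}+a^{1+b}\sigma_*^{-2}\big).$$
The right side is as small as we like when $r_*$ is small and $\sigma_*$ is large. Thus $B(\zeta)=[1+o(1)]/\zeta$, which is the parabolic formula. In the outer region we also have $t/r^2<\rho_*^{-2}$, so
$$\left(1+\frac{at}{r^2}\right)^{1+b}=\big[1+O(\rho_*^{-4})\big]\left(1+a(1+b)\frac t{r^2}\right).$$
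This gives the outer formula.
\end{proof}

\appendix
\section{Notation}

\begin{tabular}{l l l}
\toprule
Symbol & Meaning & Defined in\\
\midrule
$a$ & $2(n-1)$ & Section 1.1\\
$b$ & Exponent of the initial cusp & Section \ref{sec:data}\\
$r$, $u$, $v$ & $\psi$, $\psi^2$, $\psi_s^2$ & Section \ref{sec:coords}\\
$K$, $L$ & Sectional curvatures & Section \ref{sec:coords}\\
$\bry$, $B$ & Bryant profile, $\bry(r)=B(r^2)$ & Section \ref{sec:formal}\\
$\lambda$, $\xi$ & $v=B(\xi)$, $\xi=ue^{-\lambda}$ & Section \ref{sec:formal}\\
$\pop$, $Q$, $D$ & Operator for $\lambda$ and its coefficients & Section \ref{sec:formal}\\
$\lambda^\pm$ & Barriers & Section \ref{sec:barriers}\\
$g_\omega$ & Regularized flows & Section \ref{sec:conv}\\
\bottomrule
\end{tabular}

\end{document}
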